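\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The rank gradient of finitely presented amenable groups: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ab\'ert, Jaikin-Zapirain and Nikolov
that an infinite finitely presented amenable group has rank gradient zero along
every chain. The proof uses no ergodic theory: a single F{\o}lner set gives an
explicit bound on the rank of every subgroup of finite index. We also obtain a
short proof of their trichotomy theorem.
\end{abstract}

\section{Introduction}

Let $H$ be a subgroup of finite index in a finitely generated group $\Gamma$.
Write $d(H)$ for the least size of a generating set of $H$, and put
\begin{equation*}
r(\Gamma,H)=\frac{d(H)-1}{|\Gamma:H|}.
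\end{equation*}
By a \emph{chain} we mean an infinite sequence
$\Gamma=\Gamma_0>\Gamma_1>\cdots$ of finite index subgroups. They need not be
normal and may intersect nontrivially. By Schreier's inequality
$r(\Gamma,\Gamma_n)$ is non-increasing. Its limit is Lackenby's \emph{rank
gradient} $\mathrm{RG}(\Gamma,(\Gamma_n))$, see \cite{lack}.

Our purpose is to give an elementary proof of the following result.

\begin{theorem}\label{main}
If $\Gamma$ is infinite, amenable and finitely presented, then
$\mathrm{RG}(\Gamma,(\Gamma_n))=0$ for every chain $(\Gamma_n)$. More generally,
$r(\Gamma,H_n)\to0$ for any finite index subgroups $H_n$ with
$|\Gamma:H_n|\to\infty$.
\end{theorem}

The first statement is due to Lackenby \cite{lack} for normal chains, and to
Ab\'ert, Jaikin-Zapirain and Nikolov \cite[Theorem 1]{ajn} in general. The proof
in \cite{ajn} combines a trichotomy theorem (Theorem \ref{tri} below) with two
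results from ergodic theory: Schmidt's theorem that amenable groups have no
strongly ergodic actions on non-atomic spaces \cite{schmidt}, and a lemma of
Ab\'ert and Elek on profinite actions \cite{abelek}. The second statement is due
to Ab\'ert and T\'oth \cite[Theorem 6]{abtoth}, who extend the trichotomy by
means of local-global limits of Schreier graphs.

We need none of these tools. Instead we work in one finite coset space and prove
an inequality. Call an amalgam $A\ast_KC$ \emph{nontrivial} if $K$ is proper in
both factors and has index at least $3$ in one of them. The \emph{relator ball}
of a finite presentation $\Gamma=\langle S\mid R\rangle$ is the set
$B\subseteq\Gamma$ of elements given by words in $S^{\pm1}$ no longer than the
longest relator ($B=\{1\}$ if $R$ is empty). It is finite, symmetric and
contains $1$.

\begin{theorem}\label{bound}
Let $\Gamma=\langle S\mid R\rangle$ be a finite presentation with relator ball
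$B$, and let $H\leq\Gamma$ be a finite index subgroup which is not a nontrivial
amalgam. Then every finite nonempty set $F\subseteq\Gamma$ satisfies
\begin{equation*}
r(\Gamma,H)\leq|S|\left(1-\frac{|F|}{|BF|}+\frac{|F|}{|\Gamma:H|}\right).
\end{equation*}
\end{theorem}

Theorem \ref{main} follows by taking for $F$ a F{\o}lner set. Theorem
\ref{bound} comes from two short lemmas. Lemma \ref{cut} uses $F$ to remove a
small part of $\Gamma/H$ so that the rest falls into pieces of size at most
$|F|$. Lemma \ref{gen} says that $H$ is then generated by the edges at the
removed part, the edges at a \emph{single} piece, and one more element.

Both lemmas have predecessors. Splitting $H$ along a cut in its Schreier graph
is Lackenby's idea \cite{lack}. It is developed in \cite{ajn}, and with many
pieces in \cite{abtoth}. Lemma \ref{cut} is a quantitative form of the known
hyperfiniteness of Schreier graphs of amenable groups, see \cite{blt} and
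\cite{kaiser}. Its proof takes first elements in a random order, as in min-wise
hashing \cite{bcfm} and the random partitions of \cite{ckr}. Elek and Tim\'ar
separate amenable Cayley graphs by random translates of a F{\o}lner set in
\cite{et1}, and build tilings from orderings of tokens in \cite{et2}. Our
contribution is to put these ideas in a form that leads straight from the
F{\o}lner condition to Theorem \ref{main}, with an explicit bound.

Lemma \ref{gen} also gives the trichotomy \cite[Theorem 3]{ajn}, again without
the lemma of Ab\'ert and Elek.

\begin{theorem}\label{tri}
Every chain $(\Gamma_n)$ in a finitely presented group $\Gamma$ has at least one
of the following properties: \medskip

1) its boundary action is strongly ergodic; \medskip

2) its rank gradient is zero; \medskip

3) one of its terms is a nontrivial amalgam.
\end{theorem}

Section \ref{prelims} collects the textbook facts that we use. Theorems
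\ref{bound} and \ref{main} are proved in Section \ref{amenable}. Section
\ref{chains}, which is not needed for them, contains the proof of Theorem
\ref{tri}.

\section{Preliminaries}\label{prelims}

We begin with the Reidemeister--Schreier theorem \cite[Section II.4]{LS}. Let
$\Gamma=\langle S\mid R\rangle$ and $H\leq\Gamma$. The \emph{Schreier graph} has
vertex set $\Gamma/H$ and one edge from $x$ to $sx$ for each $x\in\Gamma/H$ and
$s\in S$. The theorem presents $H$ with the edges as generators and with two
kinds of relators:
\begin{enumerate}
\item the single edges of a fixed spanning tree;
\item the closed edge paths traced by the words $r\in R$, one from each vertex.
\end{enumerate}

A group is \emph{amenable} if it carries a left invariant, finitely additive
probability measure defined on all subsets. Subgroups of amenable groups are
amenable. By F{\o}lner's criterion, if $\Gamma$ is amenable, then for each finite
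set $B\ni1$ and each $\varepsilon>0$ there is a finite nonempty
$F\subseteq\Gamma$ with $|F|\geq(1-\varepsilon)|BF|$.

We also use the classical fact that \emph{a nontrivial amalgam $A\ast_KC$ is not
amenable}. Here is the usual argument. Say $|C:K|\geq3$. Let $X$ be the set of
elements whose reduced form \cite[Section IV.2]{LS} begins with a letter from
$A\setminus K$. For $a\in A\setminus K$ the sets $X$ and $aX$ cover the group,
while for $c\in C\setminus K$ the sets $X$ and $cX$ are disjoint. So $X$ has
three pairwise disjoint translates, and an invariant measure would give it mass
both at least $1/2$ and at most $1/3$.

\section{Finitely presented amenable groups}\label{amenable}

Let $\Gamma$ act on a finite set $V$ and let $B\subseteq\Gamma$. A
\emph{$B$-separation} of $V$ is a partition
\begin{equation*}
V=Z\sqcup P_1\sqcup\cdots\sqcup P_m
\qquad\text{with }BP_i\cap P_j=\emptyset\text{ for }i\neq j.
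\end{equation*}
We call $Z$ the \emph{separator} and the $P_i$ the \emph{pieces}.

\begin{lemma}\label{cut}
Let $B,F\subseteq\Gamma$ be finite and nonempty, with $1\in B=B^{-1}$. Then $V$
has a $B$-separation with pieces of size at most $|F|$ and with
\begin{equation*}
|Z|\leq\left(1-\frac{|F|}{|BF|}\right)|V|.
\end{equation*}
\end{lemma}

\noindent\textbf{Proof.} For $x\in V$ and a finite set $Q\subseteq\Gamma$, list
the points of $Q^{-1}x$ with their multiplicities:
\begin{equation*}
L_Q(x)=\{(y,k)\in V\times\{1,2,\ldots\}\mid
gy=x\text{ for at least $k$ elements }g\in Q\}.
\end{equation*}
Each $g$ sends exactly one point to $x$, so $|L_Q(x)|=|Q|$. Since $gy=x$ implies
$(bg)y=bx$, we have
\begin{equation}\label{incl}
L_F(x)\subseteq L_{BF}(bx)\qquad\text{for all }b\in B.
\end{equation}

Order the finite set $V\times\{1,\ldots,|BF|\}$ uniformly at random. Let
$\varphi(x)$ be the first element of $L_{BF}(x)$, and put
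\begin{equation*}
Z=\{x\in V\mid\varphi(x)\notin L_F(x)\}.
\end{equation*}
The element $\varphi(x)$ is uniformly distributed in $L_{BF}(x)$, which contains
$L_F(x)$. Hence each $x$ lies in $Z$ with probability $1-|F|/|BF|$, and we may
fix an order for which $|Z|$ obeys the stated bound.

Take as pieces the fibres of $\varphi$ on $V\setminus Z$. The fibre over $(y,k)$
lies in $Fy$, so it has at most $|F|$ points. Suppose that $b\in B$ and that $x$
and $bx$ both lie outside $Z$. By (\ref{incl}) we have
$\varphi(x)\in L_{BF}(bx)$, so $\varphi(bx)\leq\varphi(x)$. The same argument
with $b^{-1}$ gives the reverse inequality. Thus $x$ and $bx$ lie in the same
piece. $\square$

\bigskip

Next we turn a separation into a generating set.

\begin{lemma}\label{gen}
Let $\Gamma$, $S$, $B$ and $H$ be as in Theorem \ref{bound}. If $\Gamma/H$ has a
$B$-separation with separator $Z$ and pieces of size at most $p$, then
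\begin{equation*}
d(H)-1\leq|S|\,(|Z|+p).
\end{equation*}
\end{lemma}

\noindent\textbf{Proof.} Present $H$ on the edge set $E$ of its Schreier graph,
as in Section \ref{prelims}. Let $E_0$ consist of the edges starting in $Z$, and
$E_i$ of those starting in $P_i$. Any two vertices on the path traced by a word
of $R$ differ by an element of $B$, so such a path meets at most one piece.
Therefore every relator of $H$ involves at most one of $E_1,\ldots,E_m$.

Let $K=\langle E_0\rangle\leq H$. If $K=H$, then $d(H)\leq|S||Z|$ and we are
done. Otherwise choose $i\geq1$ such that some edge of $E_i$ represents an
element outside $K$, and consider the subgroups
\begin{equation*}
A=\langle E_0\cup E_i\rangle,\qquad C=\langle E\setminus E_i\rangle
\end{equation*}
of $H$. Send each edge to the element that it represents in the factor $A$ or
$C$ of $A\ast_KC$; the two choices agree on $E_0$. Every relator is a word in
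$E_0\cup E_i$ or a word in $E\setminus E_i$, so it holds in one of the factors.
We thus get a homomorphism $H\to A\ast_KC$, which is inverse to the natural map,
as one sees on generators. Hence $H=A\ast_KC$.

This amalgam is not nontrivial and $A\neq K$, so $|C:K|\leq2$. Thus $H$ is
generated by $A$ and one more element, and
$d(H)-1\leq|E_0|+|E_i|\leq|S|\,(|Z|+p)$. $\square$

\bigskip

\noindent\textbf{Proof of Theorem \ref{bound}.} Apply Lemma \ref{gen}, with
$p=|F|$, to the separation of $\Gamma/H$ given by Lemma \ref{cut}, and divide by
$|\Gamma:H|$. $\square$

\bigskip

\noindent\textbf{Proof of Theorem \ref{main}.} Fix a finite presentation
$\langle S\mid R\rangle$ of $\Gamma$, with relator ball $B$. Given
$\varepsilon>0$, choose $F$ with $|F|\geq(1-\varepsilon)|BF|$. A subgroup $H$ of
finite index is infinite and amenable, so $d(H)\geq1$ and $H$ is not a
nontrivial amalgam. By Theorem \ref{bound},
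\begin{equation*}
0\leq r(\Gamma,H)\leq2\varepsilon|S|
\qquad\text{whenever }|\Gamma:H|\geq|F|/\varepsilon.
\end{equation*}
This proves the second statement. The first is a special case, because the
indices along a chain tend to infinity. $\square$

\section{Chains that are not strongly ergodic}\label{chains}

The \emph{boundary} of a chain $(\Gamma_n)$ is the space
$\Omega=\varprojlim\Gamma/\Gamma_n$ of rays in its coset tree. It carries a
$\Gamma$-invariant probability measure $\mu$ which projects to the uniform
measure on each $\Gamma/\Gamma_n$. A \emph{cylinder of level $n$} is the
preimage of a subset of $\Gamma/\Gamma_n$. Every measurable set can be
approximated in measure by cylinders. A sequence of measurable sets $U_k$ is
\emph{almost invariant} if $\mu(gU_k\triangle U_k)\to0$ for each $g\in\Gamma$.
The boundary action is \emph{strongly ergodic} if this forces
$\mu(U_k)(1-\mu(U_k))\to0$.

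\bigskip

\noindent\textbf{Proof of Theorem \ref{tri}.} Suppose that 1) and 3) fail, and
put $\rho=\mathrm{RG}(\Gamma,(\Gamma_n))\geq0$. There is an almost invariant
sequence $(U_k)$ with $\mu(U_k)\to\alpha\in(0,1)$. After changing $U_k$ on a set
of measure less than $1/k$, we may take it to be a cylinder of some level
$n_k\geq k$. Put $\beta=\max(\alpha,1-\alpha)<1$.

Fix $j$, and let $D\subseteq\Omega$ be the preimage of the coset $\Gamma_j$. For
each $g\in\Gamma$,
\begin{equation*}
\mu(U_k\cap gD)=\mu(g^{-1}U_k\cap D)=\mu(U_k\cap D)+o(1)
\qquad(k\to\infty).
\end{equation*}
Finitely many translates of $D$ partition $\Omega$, so
$\mu(U_k\cap D)/\mu(D)\to\alpha$. For $k\geq j$, the set $U_k\cap D$ is the
preimage of a subset $W_k$ of $V_k=\Gamma_j/\Gamma_{n_k}$. We have
\begin{equation*}
\frac{|W_k|}{|V_k|}\to\alpha
\qquad\text{and}\qquad
\frac{|gW_k\setminus W_k|}{|V_k|}\to0\quad\text{for all }g\in\Gamma_j.
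\end{equation*}

The group $\Gamma_j$ is finitely presented, so it has a finite presentation on
$d(\Gamma_j)$ generators. Let $B$ be its relator ball. Then $V_k$ has a
$B$-separation with pieces $W_k$ and $V_k\setminus BW_k$, and with separator
$BW_k\setminus W_k$ of size $o(|V_k|)$. Lemma \ref{gen}, applied to
$\Gamma_{n_k}\leq\Gamma_j$, gives
\begin{equation*}
d(\Gamma_{n_k})-1\leq d(\Gamma_j)\,(\beta+o(1))\,|\Gamma_j:\Gamma_{n_k}|.
\end{equation*}
Dividing by $|\Gamma:\Gamma_{n_k}|$ and letting $k\to\infty$, we get
$\rho\leq\beta\,d(\Gamma_j)/|\Gamma:\Gamma_j|$. Since $\beta$ does not depend on
$j$, letting $j\to\infty$ gives $\rho\leq\beta\rho$. Hence $\rho=0$. $\square$

\begin{thebibliography}{99}

\bibitem{abelek} M. Ab\'ert and G. Elek, Dynamical properties of profinite
actions, \emph{Ergodic Theory Dynam. Systems} 32 (2012), 1805--1835.

\bibitem{ajn} M. Ab\'ert, A. Jaikin-Zapirain and N. Nikolov, The rank gradient
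from a combinatorial viewpoint, \emph{Groups Geom. Dyn.} 5 (2011), 213--230.

\bibitem{abtoth} M. Ab\'ert and L. M. T\'oth, Uniform rank gradient, cost, and
local-global convergence, \emph{Trans. Amer. Math. Soc.} 373 (2020), 2311--2329.

\bibitem{blt} O. Becker, A. Lubotzky and A. Thom, Stability and invariant random
subgroups, \emph{Duke Math. J.} 168 (2019), 2207--2234.

\bibitem{bcfm} A. Z. Broder, M. Charikar, A. M. Frieze and M. Mitzenmacher,
Min-wise independent permutations, \emph{J. Comput. System Sci.} 60 (2000),
630--659.

\bibitem{ckr} G. Calinescu, H. Karloff and Y. Rabani, Approximation algorithms
for the 0-extension problem, \emph{SIAM J. Comput.} 34 (2005), 358--372.

\bibitem{et1} G. Elek and \'A. Tim\'ar, Quasi-invariant means and Zimmer
amenability, arXiv:1109.5863.

\bibitem{et2} G. Elek and \'A. Tim\'ar, The almost finite--purely infinite
dichotomy for minimal amenable ample groupoids, arXiv:2610.06713.

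\bibitem{kaiser} T. Kaiser, Combinatorial cost: a coarse setting,
arXiv:1711.00413.

\bibitem{lack} M. Lackenby, Expanders, rank and graphs of groups, \emph{Israel
J. Math.} 146 (2005), 357--370.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial group theory},
Springer, 1977.

\bibitem{schmidt} K. Schmidt, Amenability, Kazhdan's property T, strong
ergodicity and invariant means for ergodic group-actions, \emph{Ergodic Theory
Dynam. Systems} 1 (1981), 223--236.

\end{thebibliography}

\end{document}
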